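\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\def\grad{\nabla}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\FF{\mathcal{F}}
\def\MM{\mathcal{M}}
\def\tr{\mathrm{tr}\,}
\def\Lip{\mathrm{Lip}}
\def\nn{\mathbf{n}}
\def\qed{\hfill$\Box$\bigskip}

\title{Strong comparison and simplicity of the principal eigenvalue for fully non linear homogeneous operators.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider fully non linear elliptic operators with Lipschitz coefficients and the homogeneity of the $p$-Laplacian. We prove that the principal eigenvalue $\bar\lambda$ is simple in every bounded Lipschitz domain, provided the zero order coefficient $c$ satisfies $c+\bar\lambda>0$. We show by an example that simplicity can fail without this condition. The main tool is a strong comparison principle that holds across critical points. For the $p$-Laplacian with a positive source it is valid for every $p>1$.
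\end{abstract}

\section{Introduction}

In \cite{BD07}, following Berestycki, Nirenberg and Varadhan \cite{BNV}, Birindelli and Demengel attached a principal eigenvalue to the operators
$$G[u]:=F(x,\grad u,D^2u)+b(x)\cdot\grad u\,|\grad u|^\alpha+c(x)|u|^\alpha u,\qquad \alpha>-1,$$
where $F$ is homogeneous of degree $\alpha$ in the gradient and $|p|^{-\alpha}F(x,p,X)$ is uniformly elliptic. It is defined by
$$\bar\lambda=\sup\{\lambda\in\R:\ \exists\,\phi>0\ \mbox{in}\ \Omega,\ \ G[\phi]+\lambda\phi^{1+\alpha}\leq0\ \mbox{in the viscosity sense}\}.$$
Their main theorem provides, in a bounded $C^2$ domain, a positive solution of
\begin{equation}\label{eig}
\left\{\begin{array}{ll}
G[\phi]+\bar\lambda|\phi|^\alpha\phi=0&\mbox{in}\ \Omega,\\
\phi=0&\mbox{on}\ \partial\Omega.
\end{array}\right.
\end{equation}
Existence under an exterior cone condition is treated in \cite{BD09}. Here we ask whether $\phi$ is unique up to a factor.

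The answer is yes for uniformly elliptic operators that are Lipschitz in the gradient (see \cite{BNV,QS}), and for the $p$-Laplacian by a variational argument \cite{An}. For the other operators of the class only partial results are available. Radial eigenfunctions are treated in \cite{BDrad}. In \cite{BD10} simplicity is proved for $F=|p|^\alpha F_0(x,X)$, $\alpha\leq 0$ and $c+\bar\lambda>0$, in smooth domains whose boundary is connected, or has two components if $N=2$. The boundary regularity needed to run that argument for $\alpha>0$ is in \cite{BD14}. Crasta, Fragal\`a and Kawohl \cite{CFK} proved simplicity for the normalized $p$-Laplacian, again when $\partial\Omega$ is smooth and connected. These restrictions arise because the strong comparison principle was known only where the gradient does not vanish, so that it could be used only near a smooth boundary.

\bigskip
We shall prove the following results, for all $\alpha>-1$ and for Lipschitz coefficients. The precise hypotheses are in Section 2.

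\medskip
\noindent{\bf (I)} {\it Two ordered $C^1$ sub and super solutions of
$$F(x,\grad u,D^2u)+b(x)\cdot\grad u\,|\grad u|^\alpha+f(x,u)=0$$
that touch at one point coincide, provided $f\neq0$ at the critical points where they touch. Moreover, all continuous solutions are $C^1$.}

\medskip
\noindent{\bf (II)} {\it If $\Omega$ is any bounded Lipschitz domain of $\R^N$ and $c+\bar\lambda>0$ in $\overline\Omega$, then any two positive solutions of (\ref{eig}) are proportional. This is always the case when $c$ is constant.}

\medskip
\noindent{\bf (III)} {\it For every $\alpha\neq0$ and every $j$ there is $c\in C^j$ such that the principal eigenvalue of $|\grad u|^\alpha\Delta u+c(x)|u|^\alpha u$ in the unit disc of $\R^2$ is not simple.}

\medskip
Thus simplicity is false in the full generality of \cite{BD07}. It is true for $|\grad u|^\alpha\MM^\pm(D^2u)$, where $\MM^\pm$ are the Pucci operators, and for the normalized $p$-Laplacian, whatever the dimension and the topology of $\Omega$.

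Statement (I) is new even for $-\Delta_pu=f(u)$ with $f>0$. For this equation Damascelli and Sciunzi \cite{DS} proved the strong comparison principle when $p>\frac{2N+2}{N+2}$. Very recently Le \cite{Le} reached $p>\frac32$, showed that weighted Sobolev spaces cannot give more, and left the range $1<p\leq\frac32$ open. Corollary \ref{plap} below covers all $p>1$.

\bigskip
We do not linearize the equation. We double the variables as in \cite{CIL,IL}, and we keep the term quadratic in the Hessian that comes with the matrix inequality. This is a viscosity form of Bernstein's method, in the spirit of Barles \cite{Ba}. If $f\neq0$, the equation forces $|D^2u|\geq C^{-1}|\grad u|^{-\alpha}$ near critical points, and the quadratic term then dominates all the errors. At the boundary we use a shift of the variables similar to Soner's for state constraints \cite{So}, together with the thinness of a boundary layer, as in \cite{BNV}. Regularity of the gradient, with a H\"older modulus, is known for the model operators \cite{BD10,IS,BD14,APR,AR}. We include a proof of $C^1$ regularity because our $F$ may depend on the direction of the gradient in a general way. The alternative on which it rests (the gradient is small, or the solution is almost affine) is familiar from \cite{JS}.

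Three cases are not settled here: coefficients that are less than Lipschitz (which \cite{BD07,BD10} allow), domains that are less than Lipschitz, and $c+\bar\lambda\geq0$ with zeros.

\bigskip
Section 2 contains the hypotheses. Section 3 is devoted to the strong comparison principle and to an estimate at the boundary, and Section 4 to regularity. Statements (II) and (III) are proved in Section 5.

\section{Assumptions and definitions}

Let $\Omega\subset\R^N$ be open and connected, let $\alpha>-1$ and $0<a\leq A$. We denote by $|X|$ the operator norm of a symmetric matrix $X$. We assume the following for $x,y\in\overline\Omega$ and $p\neq0$.

\begin{itemize}
\item[(H1)] $F(x,tp,\tau X)=t^\alpha\tau F(x,p,X)$ for $t>0$ and $\tau\geq0$.
\item[(H2)] $a|p|^\alpha\tr Y\leq F(x,p,X+Y)-F(x,p,X)\leq A|p|^\alpha\tr Y$ for $Y\geq0$.
\item[(H3)] $|F(x,p,X)-F(y,q,X)|\leq C(|x-y|+|p-q|)|X|$ when $|p|=|q|=1$.
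\item[(H4)] $b$ and $c$ are bounded and Lipschitz continuous.
\end{itemize}

We write $F_0(x,p,X)=|p|^{-\alpha}F(x,p,X)$ and
$$\FF[u]=F(x,\grad u,D^2u)+b(x)\cdot\grad u\,|\grad u|^\alpha .$$
With $\MM^+(X)=A\,\tr X^+-a\,\tr X^-$ and $\MM^-(X)=-\MM^+(-X)$, condition (H2) gives
$$\MM^-(Y)\leq F_0(x,p,X+Y)-F_0(x,p,X)\leq\MM^+(Y)$$
for all $X,Y$. The operators $|\grad u|^\alpha\MM^\pm(D^2u)$, the $p$-Laplacian and the normalized $p$-Laplacian ($1<p<\infty$) satisfy (H1)--(H3). Solutions are understood as in \cite{BD07}.

\begin{definition}\label{def}
Let $f$ be continuous. A continuous function $v$ is a super solution of $\FF[v]+f(x,v)=0$ if both of the following hold.

(i) $\FF[\varphi](x)+f(x,v(x))\leq0$ whenever $\varphi\in C^2$, $v-\varphi$ has a local minimum at $x$, and $\grad\varphi(x)\neq0$.

(ii) $f(x,v(x))\leq0$ on every ball on which $v$ is constant.

\noindent Sub solutions are defined with local maxima and the opposite inequalities. A solution is both a sub and a super solution.
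\end{definition}

Throughout the paper we set $\gamma=\frac{2+\alpha}{1+\alpha}$ and we fix an even integer $m\geq4$ with $m>\gamma$. Thus
\begin{equation}\label{m}
\frac1m<\frac1{m-1}<1+\alpha .
\end{equation}
We also fix a Hopf barrier $\vartheta_0(z)=e^{-n_0|z|^2}$, with $n_0$ so large that $\MM^-(D^2\vartheta_0)\geq c_1>0$ for $\frac12\leq|z|\leq2$. The {\it barrier of the ball} $B_\rho(y_0)$ is $\vartheta(x)=\vartheta_0((x-y_0)/\rho)$.

\section{A strong comparison principle and a boundary estimate}

\subsection{The strong comparison principle}

\begin{theorem}\label{scp}
Assume (H1)--(H4). Let $I$ be an open interval and let $f$ be locally Lipschitz in $\Omega\times I$. Let $u,v\in C^1(\Omega;I)$ be respectively a sub and a super solution of
$$\FF[w]+f(x,w)=0\quad\mbox{in}\ \Omega,$$
with $u\leq v$. Suppose that $f(x,u(x))\neq0$ at every point where $u(x)=v(x)$ and $\grad u(x)=0$. Then either $u<v$ in $\Omega$ or $u\equiv v$.
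\end{theorem}

The proof needs two lemmas. The first one is used in every section. Its parameter $\nu$ is $0$ except in Proposition \ref{bdry}, where it accounts for a logarithmic change of unknown.

\begin{lemma}\label{two}
Let $\nu\in\{0,1\}$ and let $k_1,k_2,u,v$ be continuous. Suppose that, for test functions with non zero gradient,
\begin{eqnarray*}
F_0(x,\grad u,D^2u+\nu\grad u\otimes\grad u)+b\cdot\grad u+k_1|\grad u|^{-\alpha}&\geq&0,\\
F_0(x,\grad v,D^2v+\nu\grad v\otimes\grad v)+b\cdot\grad v+k_2|\grad v|^{-\alpha}&\leq&0.
\end{eqnarray*}
Let $u(y)-v(x)-\Phi(x,y)$ have a local maximum at $(x,y)$, with $\Phi$ of class $C^2$ near that point. Set $p=\grad_y\Phi$ and $p'=-\grad_x\Phi$. Suppose that $p\neq0$ and that
\begin{equation}\label{theta}
|x-y|+\frac{|p-p'|}{|p|}\leq\theta\leq\theta_0 .
\end{equation}
Suppose also that the second derivative of $\Phi$ in the direction $(\xi,\xi+d)$ is at most
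$$\langle Sd,d\rangle+\langle E\xi,\xi\rangle\qquad\mbox{for all}\ \xi,d\in\R^N,$$
where $S,E$ are symmetric and $S\leq\beta\,\mathrm{Id}$, $\beta>0$. Let $s\geq0$ be the negative part of the least eigenvalue of $S$. Then
\begin{eqnarray}
c_0\Big(\min\Big\{\mu,\frac{\mu^2}{\beta}\Big\}+s\Big)&\leq&\MM^+(E)+C\theta^2\beta+(k_1(y)-k_2(x))|p|^{-\alpha}\nonumber\\
&&+\;C\theta\left(|p|+\nu|p|^2+|k_2(x)|\,|p|^{-\alpha}\right),\label{key}
\end{eqnarray}
where $\mu=0$ if $k_2(x)<0$, and otherwise
$$\mu=\Big(c_0\big(\nu|p|^2+k_2(x)|p|^{-\alpha}\big)-C|p|-|E|\Big)^+.$$
The positive constants $\theta_0,c_0,C$ depend only on $N$, $\alpha$ and the constants in (H2)--(H4). If $F$ does not depend on $x$ and $b=0$, the term $|x-y|$ may be dropped from (\ref{theta}).
\end{lemma}

\noindent{\bf Proof.} By the theorem on sums \cite[Theorem 3.2]{CIL} there are $X,Y$ with $(p,X)\in\overline J^{2,+}u(y)$, $(p',Y)\in\overline J^{2,-}v(x)$ and, for $Z=Y+E$,
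\begin{equation}\label{sums}
\langle X(\xi+d),\xi+d\rangle\leq\langle Z\xi,\xi\rangle+\langle Sd,d\rangle .
\end{equation}
To be exact, this holds after adding $\delta\,\mathrm{Id}$ to $S$ and $E$, for any $\delta>0$. Since (\ref{key}) does not involve $X$ or $Y$, we may let $\delta\to0$ at the end, and we omit it.

Let $\tau=(\beta+|Z|)^{-1}$. For a vector $e$, take $d=\tau Ze$ and $\xi=e-d$ in (\ref{sums}). This gives
$$\langle Xe,e\rangle\leq\langle Ze,e\rangle-2\tau|Ze|^2+\tau^2(|Z|+\beta)|Ze|^2,$$
that is, $Z-X\geq\tau Z^2\geq0$. The choice $d=2e$, $\xi=-e$ gives $Z-X\geq-4S$. Hence
\begin{equation}\label{gain}
\tr(Z-X)\geq\max\Big\{\frac{|Z|^2}{\beta+|Z|},\,4s\Big\}\geq\frac14\min\Big\{|Z|,\frac{|Z|^2}{\beta}\Big\}+2s .
\end{equation}
By (H2) and (H3),
\begin{eqnarray*}
F_0(y,p,X+\nu p\otimes p)&\leq&F_0(y,p,Z+\nu p\otimes p)-a\,\tr(Z-X)\\
&\leq&F_0(x,p',Y+\nu p'\otimes p')+\MM^+(E)\\
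&&+\;C\theta(|Z|+\nu|p|^2)-a\,\tr(Z-X).
\end{eqnarray*}
We insert the two viscosity inequalities, and we use
$$|b(y)\cdot p-b(x)\cdot p'|\leq C\theta|p|,\qquad \big||p|^{-\alpha}-|p'|^{-\alpha}\big|\leq C\theta|p|^{-\alpha}.$$
If $\theta_0$ is small, then $C\theta|Z|\leq\frac a8\min\{|Z|,|Z|^2/\beta\}+C'\theta^2\beta$. Together with (\ref{gain}), this gives (\ref{key}) with $|Z|$ in place of $\mu$. Finally, the inequality for $v$ implies
$$AN|Y|\geq a\nu|p'|^2+k_2(x)|p'|^{-\alpha}-|b|_\infty|p'|,$$
so that $|Z|\geq\mu$.\qed

\begin{lemma}\label{hopf}
Let $f_0>0$ and let $v\in C^1$ be a super solution of $\FF[v]+f_0=0$ in an open set $\mathcal O$.

(a) There is $\kappa>0$, depending only on $f_0$ and the structure, such that
$$v(y)\geq\min_{\partial B_\rho(y)}v+\kappa\rho^\gamma\qquad\mbox{whenever}\ \overline B_\rho(y)\subset\mathcal O,\ \rho\leq1 .$$

(b) If $x_0\in\mathcal O$ lies on the boundary of a ball in which $v(x)\geq v(x_0)-C_0|x-x_0|^m$, then $\grad v(x_0)\neq0$.
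\end{lemma}

\noindent{\bf Proof.} (a) Let $\psi(x)=\kappa(\rho^\gamma-|x-y|^\gamma)$. Since $(\gamma-1)\alpha+\gamma-2=0$, we have $|\FF[\psi]|\leq C\kappa^{1+\alpha}<f_0$ for $0<|x-y|\leq1$, if $\kappa$ is small. So $v-\psi$ has no local minimum in the punctured ball. If $\grad v(y)\neq0$ it has none at $y$ either, and (a) follows. Such points $y$ are dense by Definition \ref{def}(ii), and we conclude by continuity.

(b) We may suppose that $v(x_0)=0$ and that the ball is $B_\rho(y_0)$, with $\rho$ as small as we wish. By (a) and $m>\gamma$,
$$v\geq\kappa(\rho/2)^\gamma-C_0(2\rho)^m\geq\kappa_1\rho^\gamma\quad\mbox{in}\ \overline B_{\rho/2}(y_0),$$
with $\kappa_1>0$ independent of $\rho$. In the annulus $\rho/2\leq|x-y_0|\leq\rho$ consider
$$\psi(x)=\kappa_2\rho^{\gamma-1}(\rho-|x-y_0|)-C_0|x-x_0|^m,\qquad 0<\kappa_2\leq\kappa_1 .$$
For $\rho$ small, $|\grad\psi|$ is comparable to $\kappa_2\rho^{\gamma-1}$ and $|D^2\psi|\leq C\kappa_2\rho^{\gamma-2}$. Hence $|\FF[\psi]|\leq C\kappa_2^{1+\alpha}<f_0$ if $\kappa_2$ was chosen small. As $\psi\leq v$ on both spheres, $\psi\leq v$ in the annulus. Since $\psi(x_0)=v(x_0)$, the inner normal derivative of $v$ at $x_0$ is at least $\kappa_2\rho^{\gamma-1}$.\qed

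\noindent{\bf Proof of Theorem \ref{scp}.} Let $D=\{u<v\}$ and $\Gamma=\partial D\cap\Omega$, and suppose by contradiction that $\Gamma\neq\emptyset$. On $\Gamma$ we have $u=v$ and $\grad u=\grad v$. Call a point of $\Gamma$ {\it accessible} if it lies on the boundary of a ball contained in $D$. Such points are dense in $\Gamma$. We use Lemma \ref{two} with $\nu=0$, $k_1=f(\cdot,u)$ and $k_2=f(\cdot,v)$, and we write $h=|x-y|$.

\medskip
\noindent{\bf Step 1: $\grad u=0$ on $\Gamma$.} (For $F_0$ independent of $p$, compare \cite[Section 4]{BD10}.) If not, there is an accessible $x_0$ with $p_0=\grad u(x_0)\neq0$. Take $B_\rho(y_0)\subset D$ with $x_0$ on its boundary, and let $\vartheta$ be its barrier. Let
$$\omega=\sup_{B_{3\rho}(y_0)}|\grad u-p_0|,$$
which tends to $0$ with $\rho$. We shall choose first $M\geq1$ large, then $\rho$ small, then $\eps$ small. We maximize
$$\Psi(x,y)=u(y)-v(x)-p_0\cdot(y-x)-\frac{h^2}{M\eps}+\eps\vartheta(x)$$
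over $\rho/2\leq|x-y_0|\leq2\rho$, $h\leq\rho$. The maximum is at least $\Psi(x_0,x_0)=\eps\vartheta(x_0)$. On the other hand
$$\Psi\leq-(v-u)(x)+\omega h-\frac{h^2}{M\eps}+\eps\vartheta(x)\leq-(v-u)(x)+\frac{M\eps\omega^2}4+\eps\vartheta(x).$$
Take $\rho$ so small that $\omega\leq\min\{1,|p_0|/2\}$ and that $M\omega^2/4$ is less than the drop of $\vartheta_0$ between $|z|=1$ and $|z|=2$. Then the maximum is not on the outer sphere. For $\eps$ small, $\Psi<0$ on the inner sphere and on $\{h=\rho\}$. So the maximum is interior.

At the maximum point $(v-u)(x)\leq2\eps$ and $p=\grad u(y)=p_0+2(y-x)/(M\eps)$. Therefore $|p-p_0|\leq|p_0|/2$, $h\leq M\eps$, and $k_1(y)-k_2(x)\leq CM\eps$. Lemma \ref{two} applies with $\theta=C\eps(M+1/\rho)$, $\beta=2/(M\eps)$ and $E=-\eps D^2\vartheta(x)$. After division by $\eps$ it gives
$$0\leq-\frac{c_1}{\rho^2}+C\Big(\frac1{M\rho^2}+M+\frac1\rho\Big),$$
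with $C$ independent of $M,\rho,\eps$. This is false for $M>2C/c_1$ and $\rho$ small.

\medskip
\noindent{\bf Step 2: an estimate along segments.} Fix an accessible point, which we take as the origin. By Step 1 and the hypothesis, $f(0,v(0))\neq0$. We may suppose that this value is positive. Otherwise we replace $(u,v)$ by $(-v,-u)$, $F$ by $-F(x,-p,-X)$ and $f$ by $-f(x,-w)$.

Fix $\overline B_R=\overline B_R(0)\subset\Omega$ on which $f(x,v(x))\geq f_0>0$. Let $L=\max_{\overline B_R}|\grad u|$ and fix $\Lambda>0$ with $\Lambda(R/2)^m\geq L$. Let $\mathcal A$ be the compact set of pairs $(x,y)$ such that the whole segment $[x,y]$ lies in $\overline D\cap\overline B_R$. For $\eta\geq0$ and $K\geq1$ set
$$g_\eta(z)=\eta+\Lambda|z|^m,\qquad\Phi_\eta(x,y)=\int_{[x,y]}g_\eta\,d\mathcal H^1+Kh^m .$$

\noindent{\bf Claim.} {\it If $K$ is large, then $u(y)-v(x)\leq\Phi_0(x,y)$ on $\mathcal A$.}

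\medskip
Suppose not, so that
$$\eta:=\sup_{(x,y)\in\mathcal A,\ x\neq y}\frac{u(y)-v(x)-\Phi_0(x,y)}{h}>0 .$$
For any pair at which this quotient is positive we have
\begin{equation}\label{small}
Kh^m+(v-u)(x)\leq u(y)-u(x)\leq Lh .
\end{equation}
If $h\to0$ along a maximizing sequence, then by (\ref{small}) the points accumulate on $\Gamma$. There $\grad u=0$, so the quotients tend to $0$, which is impossible. Hence the supremum is attained at a pair $(x,y)$ with $h>0$. Thus $u(y)-v(x)=\Phi_\eta(x,y)$, while the inequality ``$\leq$'' holds at all pairs of $\mathcal A$. By (\ref{small}), $h\to0$ and $\mathrm{dist}(x,\Gamma)\to0$ as $K\to\infty$. Consequently
\begin{equation}\label{gradsmall}
\max_{[x,y]}|\grad u|\to0\quad\mbox{as}\ K\to\infty .
\end{equation}

{\it The segment $[x,y]$ lies in $D\cap B_R$.} If it met $\partial B_R$ with $h<R/2$, we would have $\Phi_0(x,y)\geq Lh$, which is excluded. If an interior point $z$ of the segment were in $\Gamma$, then $u(z)=v(z)$ and
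$$u(y)-v(x)=\big(u(y)-v(z)\big)+\big(u(z)-v(x)\big)\leq\Phi_\eta(z,y)+\Phi_\eta(x,z)<\Phi_\eta(x,y),$$
by the strict superadditivity of $h^m$. Finally, suppose that an endpoint is in $\Gamma$, and move it by $t$ towards the other one. The pair stays in $\mathcal A$ and $\Phi_\eta$ decreases by at least $\eta t$. By Step 1, $u(y)-v(x)$ changes only by $o(t)$. This is again a contradiction.

Therefore all nearby pairs belong to $\mathcal A$, and $u(y)-v(x)-\Phi_\eta(x,y)$ has a local maximum at $(x,y)$. Write
$$\Phi_\eta=h\bar g+Kh^m,\qquad\bar g(x,y)=\int_0^1g_\eta(x+t(y-x))\,dt,\qquad P=\bar g+mKh^{m-1}.$$
From now on the constants do not depend on $K$ or $\eta$. We have
$$P\leq m\,\frac{\Phi_\eta}h\leq m\,\frac{u(y)-u(x)}h,$$
so $P\to0$ by (\ref{gradsmall}). Moreover $h^{m-1}\leq P$, so that
\begin{equation}\label{hP}
hP^{-1/m}\to0\quad\mbox{as}\ K\to\infty .
\end{equation}
Since $|\grad g_\eta|\leq Cg_\eta^{1-1/m}$ and $|D^2g_\eta|\leq Cg_\eta^{1-2/m}$, Jensen's inequality gives
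$$|D\bar g|\leq CP^{1-1/m},\qquad|D^2\bar g|\leq CP^{1-2/m}.$$
It follows that both $p$ and $p'$ equal $P\frac{y-x}h+O(hP^{1-1/m})$. Using Young's inequality and (\ref{hP}), the second derivative of $\Phi_\eta$ in the direction $(\xi,\xi+d)$ is at most
$$C\frac Ph|d|^2+CP^{1-1/m}|d|(|\xi|+|d|)+ChP^{1-2/m}(|\xi|^2+|d|^2)\leq C\frac Ph|d|^2+ChP^{1-2/m}|\xi|^2 .$$
So Lemma \ref{two} applies with $|p|$ comparable to $P$ and
$$\theta=ChP^{-1/m},\qquad\beta=CP/h,\qquad E=ChP^{1-2/m}\,\mathrm{Id}.$$
Since $0<u(y)-v(x)\leq Lh$, we have $k_1(y)-k_2(x)\leq Ch$. By (\ref{m}), $P^{1-1/m}=o(P^{-\alpha})$, and hence $\mu\geq C^{-1}P^{-\alpha}$ for $K$ large. Inequality (\ref{key}) becomes
$$\min\{P^{-\alpha},\,hP^{-1-2\alpha}\}\leq ChP^{-\alpha-1/m}.$$
So either $1\leq ChP^{-1/m}$ or $1\leq CP^{1+\alpha-1/m}$. Both fail for $K$ large, by (\ref{hP}) and (\ref{m}). The Claim is proved.

\medskip
\noindent{\bf Step 3: conclusion.} Let $B\subset D\cap B_R$ be a ball with $0\in\partial B$. For $x\in B$ the pair $(x,0)$ is in $\mathcal A$. Since $u(0)=v(0)$, the Claim gives $v(x)\geq v(0)-C|x|^m$ in $B$. By Lemma \ref{hopf}(b), $\grad v(0)\neq0$, and this contradicts Step 1. Hence $\Gamma=\emptyset$, and the theorem follows because $\Omega$ is connected.\qed

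\begin{corollary}\label{plap}
Let $1<p<\infty$ and let $f$ be locally Lipschitz in $\Omega\times I$. Let $u,v\in C^1(\Omega;I)$ satisfy, in the weak sense,
$$-\Delta_pu\leq f(x,u),\qquad-\Delta_pv\geq f(x,v),\qquad u\leq v\quad\mbox{in}\ \Omega .$$
If $f(x,u(x))\neq0$ wherever $u(x)=v(x)$, then $u<v$ in $\Omega$ or $u\equiv v$.
\end{corollary}

\noindent{\bf Proof.} Take $\alpha=p-2$. It suffices to check Definition \ref{def}, say for $v$. Condition (ii) is clear. If (i) failed at $x_0$ for a function $\varphi$ with $\varphi(x_0)=v(x_0)$, then $\psi=\varphi-|x-x_0|^4+\delta$ would satisfy $-\Delta_p\psi<f(x,v(x))$ in a small ball around $x_0$. For $\delta>0$ small it would also satisfy $\psi\leq v$ on the boundary of that ball. Weak comparison gives $\psi(x_0)\leq v(x_0)$, which is absurd.\qed

\begin{remark}
In \cite{DS,Le} one of the two functions, say $u$, solves $-\Delta_pu=f(u)>0$, and $-\Delta_pu+\Lambda u\leq-\Delta_pv+\Lambda v$. This is the case of Corollary \ref{plap} in which the nonlinearity is $(x,w)\mapsto f(u(x))+\Lambda(u(x)-w)$.
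\end{remark}

\subsection{An estimate at the boundary}

In a Lipschitz domain neither Hopf's lemma nor $C^1$ regularity is available at the boundary. The next result replaces both.

\begin{proposition}\label{bdry}
Assume (H1)--(H4). Let $\Omega$ be a bounded Lipschitz domain and let $V$ be Lipschitz and positive in $\overline\Omega$. Let $v\in C^1(\Omega)$ be a positive super solution of
$$\FF[w]+V(x)|w|^\alpha w=0 .$$
Let $u\in C(\overline\Omega)$ be a sub solution which is positive somewhere and satisfies $u\leq0$ on $\partial\Omega$. Then $u/v$ is bounded above and attains its supremum in $\Omega$.
\end{proposition}

\noindent{\bf Proof.} We first introduce a vector field, a weight and a penalty.

By \cite[Lemma 1.5.1.9]{Gr} there is a smooth field $\nn$ with compact support in $\R^N$ whose outer normal component is at least $2$ almost everywhere on $\partial\Omega$. For $\eps$ small,
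\begin{equation}\label{out}
x\notin\Omega,\ \ |\zeta|\leq1\quad\Longrightarrow\quad x+\eps(\nn(x)+\zeta)\notin\overline\Omega .
\end{equation}
Indeed, only points within distance $C\eps$ of $\partial\Omega$ matter. In a chart around such a point, where $\Omega=\{x_N>\psi(x')\}$, the function $\psi(x')-x_N$ is strictly increasing in the direction $\nn(x)+\zeta$.

Given $\Lambda>0$, there is $\varrho\in C^2(\overline\Omega)$ such that
$$\tfrac12\leq\varrho\leq2,\qquad|\grad\varrho|\leq1,\qquad\MM^+(D^2\varrho)=-\Lambda\ \mbox{in a neighborhood}\ \mathcal U\ \mbox{of}\ \partial\Omega .$$
To see this, let $\chi$ be smooth, with $0\leq\chi\leq1$ and $\chi=1$ near $\partial\Omega$. Solve $\MM^+(D^2\varrho)=-\Lambda\chi$ in a ball containing $\overline\Omega$, with boundary value $1$. The solution is $C^2$ by the Evans--Krylov theory. The Alexandrov--Bakelman--Pucci estimate and the interior $W^{2,N+1}$ estimate give $\|\varrho-1\|_{C^1(\overline\Omega)}\leq C\Lambda\|\chi\|_{L^{N+1}}$; see \cite[Chapters 3 and 6--9]{CC}. This can be made as small as we wish, since $\partial\Omega$ has measure zero.

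For $M\geq2$ and $0\leq t<1$ let $\varphi(t)=-M\log(1-t^m)$. For $t>0$ set
$$P=\varphi'(t),\qquad\sigma=\varphi''(t)=(m-1)\frac Pt+\frac{P^2}M,\qquad Q=P^2+P^{-\alpha}.$$
Then $\varphi\leq P\leq\sigma$ and $P\leq Q$, and the Hessian of $\varphi(|\zeta|)$ has norm $\sigma$. As $t\to1$ we have $P\to\infty$ and $\sigma/Q\to1/M$. As $t\to0$ we have $\sigma=O(P^{1-1/(m-1)})=o(Q)$, by (\ref{m}). In both cases $P/Q\to0$.

\medskip
Now let $\zeta=\frac{y-x}\eps-\nn(x)$ and $\Phi(x,y)=\eps\varrho(x)\varphi(|\zeta|)$, and consider
$$\log u(y)-\log v(x)-\Phi(x,y)$$
on the compact set $\{y\in\overline\Omega,\ |\zeta|\leq1\}$. Its value is understood to be $-\infty$ if $u(y)\leq0$ or $|\zeta|=1$. By (\ref{out}), $x\in\Omega$ on this set. So for $\eps$ small the maximum is finite, and it is attained at a point $(x,y)\in\Omega^2$ with $u(y)>0$ and $t=|\zeta|<1$. Moreover $t\neq0$. Otherwise, keeping $y$ fixed, we would get $v(x')\geq v(x)-C|x'-x|^m$ for $x'$ near $x$, against Lemma \ref{hopf}(a).

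\medskip
\noindent{\bf Claim.} {\it For suitable $M$ and $\Lambda$, and for all small $\eps$, $x\notin\mathcal U$.}

\medskip
Suppose that $x\in\mathcal U$. The functions $\log u$ and $\log v$ satisfy the inequalities of Lemma \ref{two} with $\nu=1$ and $k_1=k_2=V$. Below, the constants $C$ and $c_2$ do not depend on $M$, $\Lambda$ or $\eps$. We have $|p|=\varrho P$, $|p-p'|\leq C\eps P$ and $|x-y|\leq C\eps$. The derivative of $\zeta$ in the direction $(\xi,\xi+d)$ is $d/\eps-D\nn\,\xi$. Hence the second derivative of $\Phi$ in that direction is at most
$$\eps\varphi\,\langle D^2\varrho\,\xi,\xi\rangle+C\sigma\Big(\frac{|d|^2}\eps+\eps|\xi|^2\Big).$$
We apply Lemma \ref{two} with $\theta=C\eps$, $\beta=C\sigma/\eps$ and $E=\eps\varphi D^2\varrho+C\eps\sigma\,\mathrm{Id}$. After division by $\eps$ we obtain
\begin{equation}\label{bkey}
\min\Big\{\frac\mu\eps,\frac{\mu^2}\sigma\Big\}+\Lambda\varphi\leq C(\sigma+Q),
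\end{equation}
where $\mu\geq3c_2Q-CP-\eps\sigma(C+|D^2\varrho|_\infty)$ and $c_2>0$.

Choose $M$ with $c_2^2M>4C$. Then choose $t_0>0$ such that $\sigma\leq2Q/M$ and $CP\leq c_2Q$ whenever $t\notin[t_0,1-t_0]$. Finally choose $\Lambda$ such that $\Lambda\varphi>C(\sigma+Q)$ on $[t_0,1-t_0]$. This fixes $\varrho$ and $\mathcal U$.

If $t\in[t_0,1-t_0]$, then (\ref{bkey}) is false. If $t\notin[t_0,1-t_0]$ and $\eps$ is small, then $\mu\geq c_2Q$. In that case (\ref{bkey}) gives $\min\{c_2/\eps,\,c_2^2M/2\}\leq2C$, which is false as well. The Claim is proved.

\medskip
Along a sequence $\eps\to0$ the maximum points therefore converge to $(\bar x,\bar x)$, with $\bar x$ in the compact set $\Omega\setminus\mathcal U$. Let $z\in\Omega$ with $u(z)>0$. Comparing with the pair $(z,z+\eps\nn(z))$, at which $\Phi=0$, we get
$$\frac{u(z+\eps\nn(z))}{v(z)}\leq\frac{u(y)}{v(x)} .$$
In the limit, $u(z)/v(z)\leq u(\bar x)/v(\bar x)$.\qed

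\section{Regularity of the solutions}

\begin{theorem}\label{reg}
Assume (H1)--(H4) and let $k\in C(\Omega)$. Then every continuous solution of $\FF[u]+k(x)=0$ belongs to $C^1(\Omega)$.
\end{theorem}

\noindent{\bf Proof.} We use Lemma \ref{two} with $u=v$ and $\nu=0$. In Steps 1 and 2 we keep only the term $s$ on the left of (\ref{key}), which is the method of Ishii and Lions \cite{IL}. As before $h=|x-y|$.

\medskip
\noindent{\bf Step 1: $u$ is locally Lipschitz.} Let $\overline B_{3R}(x_0)\subset\Omega$ with $R\leq1$, let $x_1\in B_R(x_0)$, and let $\Lambda=R^{-2}\mathrm{osc}_{B_{3R}(x_0)}u$. For a concave increasing $\varphi$ with $\varphi(0)=0$, suppose that
$$u(y)-u(x)-K\varphi(h)-\Lambda|x-x_1|^2$$
has a positive maximum on $\{|x-x_1|\leq R,\ h\leq R\}$. For $K$ large the maximum is interior, $h>0$, and $h\to0$ as $K\to\infty$. Here $|p|=K\varphi'(h)$, $\beta=|p|/h$ and $\theta=h+2\Lambda|x-x_1|/|p|$. So (\ref{key}) gives
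$$K|\varphi''(h)|\leq C\left(1+\theta^2|p|/h+|p|+|p|^{-\alpha}\right).$$
For $\varphi=h^{3/4}$ the left side is $|p|/(4h)$, while $|p|\to\infty$ and $\theta\to0$. This is impossible for $K$ large, uniformly in $x_1$. Taking $x=x_1$, we conclude that $u$ is locally $C^{3/4}$.

Next let $\varphi=h-\frac12h^{3/2}$. Now $\Lambda|x-x_1|^2\leq Ch^{3/4}$ at the maximum, and the inequality becomes $Kh^{-1/2}\leq C(K+h^{-1/4})$. This too is impossible for $K$ large, so $u$ is locally Lipschitz.

\medskip
It now suffices to show that for each $x_0$ there is a vector $q$ such that
\begin{equation}\label{strict}
\Lip(u-q\cdot x;\,B_r(x_0))\to0\quad\mbox{as}\ r\to0 .
\end{equation}
Take $x_0=0$ and let $L=\lim_{r\to0}\Lip(u;B_r)$. If $L=0$ we take $q=0$, so suppose that $L>0$. Along a sequence $r\to0$ the functions $u_r(x)=(u(rx)-u(0))/r$ converge locally uniformly to an $L$-Lipschitz function $U$ on $\R^N$. By stability, $F_0(0,\grad U,D^2U)=0$ for test functions with non zero gradient.

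\medskip
\noindent{\bf Step 2: from $U$ back to $u$.} There is $c_*>0$, depending only on $L$ and the structure, with the following property.

{\it Let $q\in\R^N$, $\ell\geq0$ and $\sigma,\kappa,R>0$ satisfy $\kappa(1+\kappa)\leq c_*\sigma R^2$. Suppose that $L/2\leq|q+z|\leq2L$ whenever $\ell\leq|z|\leq\ell+2\sigma$. Suppose also that $\Lip(u-q\cdot x)\leq\ell+\kappa$ near $0$, and that
$$U(y)-U(x)-q\cdot(y-x)\leq\ell\qquad\mbox{for}\ |x|\leq R+1,\ |x-y|=1 .$$
Then $\Lip(u-q\cdot x)\leq\ell+2\sigma$ near $0$.}

Let $w=u_r-q\cdot x$, $\varphi(h)=(\ell+2\sigma)h-\sigma h^{3/2}$, $\Lambda=\kappa/R^2$ and $|x_1|\leq1$. It is enough to show that, for small $r$ in the sequence,
$$w(y)-w(x)-\varphi(h)-\Lambda|x-x_1|^2\leq0\qquad\mbox{for}\ |x-x_1|\leq R,\ h\leq1 .$$
By the hypotheses this holds when $h=0$, when $h=1$ and when $|x-x_1|=R$. At a positive maximum we have $\Lambda|x-x_1|^2\leq\kappa h$, and $L/2\leq|p|\leq2L$. We apply Lemma \ref{two} to $u$ at the point $(rx,ry)$, with
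$$\theta=rh+C\sqrt{\Lambda\kappa h},\qquad\beta=\frac{2L}{rh},\qquad s\geq\frac{3\sigma}{4r},\qquad E=\frac{2\Lambda}r\,\mathrm{Id}.$$
Since $\Lambda\kappa\leq c_*\sigma\leq c_*L$, we have $\theta\leq\theta_0$ for $c_*$ and $r$ small. Multiplying (\ref{key}) by $r$ we get
$$\sigma\leq C(\Lambda+\Lambda\kappa)+O(r)\leq Cc_*\sigma+O(r).$$
This is false if $c_*$ and $r$ are small.

\medskip
\noindent{\bf Step 3: $U$ is linear.} First, there are $x$ and a unit vector $e$ with $U(x+e)-U(x)=L$. Otherwise, fix $R$ with $c_*R^2\geq8$. By compactness, Step 2 applies with $q=0$, $\ell=L-3\sigma$ and $\kappa=4\sigma$, for some small $\sigma$. It gives $\Lip(u)\leq L-\sigma$ near $0$, against the definition of $L$.

Next we show that the closed set $T=\{x:\ U(x+e)-U(x)=L\}$ is all of $\R^N$. If not, take a ball $B_\rho(y_0)$ disjoint from $T$ with a point $x_*\in T$ on its boundary, and let $\vartheta$ be its barrier. The function
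$$\Psi(x,y)=U(y)-U(x)-L|y-x|-|y-x-e|^2$$
is non positive, and it vanishes exactly when $x\in T$ and $y=x+e$. Maximize $\Psi+\eps\vartheta(x)$ over $\rho/2\leq|x-y_0|\leq2\rho$, $|y-x-e|\leq\frac12$. The maximum is at least $\eps\vartheta(x_*)$. For $\eps$ small it is therefore interior, and $|y-x-e|^2\leq\eps$ there, so $p$ is close to $Le$. We apply Lemma \ref{two} to the limit equation, with $\theta=C\eps$, $\beta=2L+2$ and $E=-\eps D^2\vartheta$. It gives $0\leq-c_1\eps/\rho^2+C\eps^2$, a contradiction.

Hence $U(je)=jL$ for every integer $j$. For $j>0$ it follows that
$$jL-L|x-je|\leq U(x)\leq L|x+je|-jL,$$
and letting $j\to\infty$ we find $U(x)=Le\cdot x$.

\medskip
Finally we apply Step 2 with $q=Le$, $\ell=0$, $\kappa=2L+1$, any $\sigma\leq L/4$, and $R$ large depending on $\sigma$. This proves (\ref{strict}).\qed

\section{Simplicity of the principal eigenvalue}

\subsection{Simplicity when $c+\bar\lambda>0$}

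\begin{theorem}\label{simple}
Assume (H1)--(H4) and let $\Omega$ be a bounded Lipschitz domain of $\R^N$. Let $\lambda$ be such that $c+\lambda>0$ in $\overline\Omega$, and let $\phi>0$ be a solution of
$$G[w]+\lambda|w|^\alpha w=0\quad\mbox{in}\ \Omega .$$
Let $u\in C(\overline\Omega)$ be a solution which vanishes on $\partial\Omega$ and is positive somewhere. Then $u=t\phi$ for some $t>0$.

In particular, if $c+\bar\lambda>0$ in $\overline\Omega$, any two positive solutions of (\ref{eig}) are proportional.
\end{theorem}

\noindent{\bf Proof.} By Theorem \ref{reg}, $u$ and $\phi$ are in $C^1(\Omega)$. By Proposition \ref{bdry} with $V=c+\lambda$, the number $t=\sup u/\phi>0$ is attained at some $\bar x\in\Omega$. Let $\Omega'$ be the component of $\{u>0\}$ that contains $\bar x$. We apply Theorem \ref{scp} in $\Omega'$ to $u$ and $t\phi$, with $I=(0,\infty)$ and $f(x,w)=V(x)w^{1+\alpha}>0$. It gives $u=t\phi$ in $\Omega'$. Since $\phi>0$ in $\Omega$, the set $\Omega'$ is closed in $\Omega$, and so $\Omega'=\Omega$.\qed

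\begin{remark}
If $c$ is constant, then $c+\bar\lambda>0$ by \cite[Proposition 3]{BD07}, so no sign condition is needed. Replacing $F$ by $-F(x,-p,-X)$ gives the corresponding result for the eigenvalue $\underline\lambda$ of \cite{BD07}, which is associated with negative eigenfunctions.
\end{remark}

\subsection{Failure of simplicity without the sign condition}

\begin{theorem}\label{counter}
Let $\alpha>-1$ with $\alpha\neq0$, let $j\geq1$, and let $\Omega$ be the unit disc of $\R^2$. There is $c\in C^j(\overline\Omega)$ such that the operator
$$G[u]=|\grad u|^\alpha\Delta u+c(x)|u|^\alpha u$$
has $\bar\lambda=0$, and (\ref{eig}) has a continuum of positive solutions, no two of which are proportional.
\end{theorem}

For $\alpha=0$ the operator is linear and $\bar\lambda$ is simple, so the range of $\alpha$ is optimal. The construction rests on a critical point at which the linearized operator has a positive super solution vanishing faster than the solution itself. We use polar coordinates $(r,\theta)$.

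\begin{lemma}\label{germ}
Let $\alpha>-1$, $\alpha\neq0$, and $k>0$. There are $l>k$, $c_3>0$ and smooth positive $2\pi$-periodic functions $g_1,g_2$ such that $U=r^kg_1(\theta)$ and $Z=r^lg_2(\theta)$ satisfy
$$\mathcal LZ:=\Delta Z+\alpha\frac{\Delta U}{|\grad U|^2}\,\grad U\cdot\grad Z\leq-c_3r^{l-2}\qquad\mbox{for}\ r>0 .$$
\end{lemma}

\noindent{\bf Proof.} We write $g_1'/g_1=k\tan\omega$ and $g_2'/g_2=y$. Here $\omega(\theta)\in(-\frac\pi2,\frac\pi2)$ and $y(\theta)$ are periodic, and $\tan\omega$ and $y$ must have mean zero. A direct computation gives
\begin{equation}\label{ricc}
\frac{r^2\mathcal LZ}Z=y'+y^2+l^2+\alpha(k+\omega')(l+y\tan\omega).
\end{equation}
Let
$$J(\omega)=(\cos\omega)^\alpha\int_0^\omega(\cos t)^{-\alpha}\,dt,$$
so that $dJ/d\omega=1-\alpha J\tan\omega$. We take $y=-\alpha lJ(\omega)+\psi(\theta)(\cos\omega)^\alpha$. All the terms containing $\omega'$ then cancel in (\ref{ricc}), and we get
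\begin{equation}\label{ricc2}
\frac{r^2\mathcal LZ}Z=H(\omega)+\psi'(\cos\omega)^\alpha+O(|\psi|+\psi^2),
\end{equation}
uniformly for $\omega$ in compact subsets of $(-\frac\pi2,\frac\pi2)$. Here $H$ is the even function
$$H(\omega)=l\left[\,l(1+\alpha^2J^2)+k\alpha-k\alpha^2J\tan\omega\,\right].$$

We claim that $\alpha^2J(\tan\omega-J)>1+\alpha$ for $\omega$ close to $\pi/2$. Indeed, as $\omega\to\pi/2$:
\begin{itemize}
\item if $\alpha>1$, then $J\to0$ and $J\tan\omega\to\frac1{\alpha-1}$, and $\frac{\alpha^2}{\alpha-1}>1+\alpha$;
\item if $0<\alpha\leq1$, then $J\to0$ and $J\tan\omega\to\infty$;
\item if $-1<\alpha<0$, then $J\to\infty$ and $J/\tan\omega\to0$.
\end{itemize}
So we can fix $\omega_*\in(0,\frac\pi2)$, and $l>k$ close to $k$, such that $H(\pm\omega_*)<0$.

Let $\omega_0$ be smooth, with $\omega_0(\theta+\pi)=-\omega_0(\theta)$ and $|\omega_0|\leq\omega_*$. We take it equal to $\pm\omega_*$ outside a set so small that
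$$\bar H:=\frac{\int_0^{2\pi}H(\omega_0)(\cos\omega_0)^{-\alpha}\,d\theta}{\int_0^{2\pi}(\cos\omega_0)^{-\alpha}\,d\theta}<0 .$$
Let $\psi_0$ be the periodic function determined by
$$\psi_0'=(\bar H-H(\omega_0))(\cos\omega_0)^{-\alpha},\qquad\int_0^{2\pi}\psi_0(\cos\omega_0)^\alpha\,d\theta=0 .$$
For an integer $n$, set $\omega(\theta)=\omega_0(n\theta)$ and $\psi(\theta)=\psi_0(n\theta)/n$. Since $\tan$ and $J$ are odd, $\tan\omega$ and $y$ have mean zero. The right side of (\ref{ricc2}) equals $\bar H+O(1/n)$, which is negative for $n$ large.\qed

\noindent{\bf Proof of Theorem \ref{counter}.} We shall use the following facts from \cite{BD07}, numbered as in the arXiv version. Let $\Lambda>0$ and $\mathcal Tw=|\grad w|^\alpha\Delta w-\Lambda|w|^\alpha w$.
\begin{itemize}
\item If $f\in C(\overline\Omega)$ and $f<0$ in $\Omega$, the problem $\mathcal Tw=f$ in $\Omega$, $w=0$ on $\partial\Omega$, has a positive solution (Theorems 6 and 2).
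\item If a sub solution of $\mathcal Tw=f$ lies below a positive super solution on $\partial\Omega$, then it does so in $\Omega$ (Theorem 1).
\item A bounded family of such solutions, with bounded right hand sides, is relatively compact in $C(\overline\Omega)$ (Corollary 2).
\item If $\bar\lambda>0$, a sub solution of $G[w]=0$ that vanishes on $\partial\Omega$ is non positive (Theorem 3).
\end{itemize}

\noindent{\bf Step 1: one eigenfunction.} Fix an integer $k>j+2$ with $k(1+\alpha)-2-\alpha>j$, and let $U$ and $Z$ be given by Lemma \ref{germ}. Let $x^\pm=(\pm\frac14,0)$. In each of the discs $B_{1/8}(x^\pm)$, with polar coordinates centered at $x^\pm$, we choose $u$ smooth for $0<r<\frac18$ and such that
$$\partial_ru>0,\qquad u=\tfrac12+U\ \ \mbox{near}\ r=0,\qquad u=1-(\tfrac18-r)^k\ \ \mbox{near}\ r=\tfrac18 .$$
For instance, take $u=\frac12+r^kg_1(\theta)^{\chi(r)}$ for $r\leq\frac1{16}$, where $\chi$ goes from $1$ to $0$ with $|r\chi'|\max|\log g_1|<k$, and continue radially. Set $u=1$ in the rest of $\overline B_{1/2}$. For $\frac12<|x|\leq1$ let $u$ be smooth and radial, with negative radial derivative, equal to $1-(|x|-\frac12)^k$ near $|x|=\frac12$ and to $-\log|x|$ near $|x|=1$.

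Define $c=-|\grad u|^\alpha\Delta u/u^{1+\alpha}$ at the points of $\Omega$ where $\grad u\neq0$, and $c=0$ elsewhere. Then $c$ vanishes near $\partial\Omega$. Near $x^\pm$, and near the three circles that bound $\{u=1\}$, it vanishes to the order $k(1+\alpha)-2-\alpha>j$, each derivative losing one order. Hence $c\in C^j(\overline\Omega)$. The function $u$ is a positive solution of $G[u]=0$ and vanishes on $\partial\Omega$. So $\bar\lambda\geq0$ by definition, and $\bar\lambda=0$ by the last fact above.

\medskip
\noindent{\bf Step 2: barriers.} Near either of the points $x^\pm$ we have $|\grad U|\geq C^{-1}r^{k-1}$ and $|\grad Z|\leq Cr^{l-1}$. Expanding, we find
$$G[u\pm Z]=|\grad U|^\alpha\left(\pm\mathcal LZ+O(r^{2l-k-2})+O(r^{l+k-2})\right).$$
Since $l>k>0$, there is $\delta>0$ such that for $0<r\leq\delta$ the functions $u\pm Z$ are positive, have non zero gradient, and satisfy $G[u+Z]<0<G[u-Z]$. At $r=0$ their gradient vanishes, so there is nothing to test. Let $t>1$ be so close to $1$ that $tu<u+Z$ and $t(u-Z)<u$ on $\{r=\delta\}$. Define
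\begin{eqnarray*}
\overline w&=&\min\{tu,\,u+Z\}\ \ \mbox{in}\ B_\delta(x^+),\qquad\ \ \,\overline w=tu\ \ \mbox{elsewhere},\\
\underline w&=&\max\{u,\,t(u-Z)\}\ \ \mbox{in}\ B_\delta(x^-),\qquad\underline w=u\ \ \mbox{elsewhere}.
\end{eqnarray*}
These are respectively a continuous super and sub solution of $G[w]=0$, and
$$u\leq\underline w\leq\overline w\leq tu,\qquad\overline w(x^+)=u(x^+),\qquad\underline w(x^-)=tu(x^-).$$

\noindent{\bf Step 3: other eigenfunctions.} Take $\Lambda>|c|_\infty$. Let $w_0=\underline w$, and let $w_{n+1}$ be the positive solution of
$$\mathcal Tw_{n+1}=-(c+\Lambda)w_n^{1+\alpha}\ \ \mbox{in}\ \Omega,\qquad w_{n+1}=0\ \ \mbox{on}\ \partial\Omega .$$
By comparison and induction, $\underline w\leq w_n\leq w_{n+1}\leq\overline w$. By compactness, $w_n$ converges uniformly to a function $w$.

Condition (i) of Definition \ref{def} passes to the limit in the usual way. So does condition (ii). Indeed, near a point where $c\neq0$, Theorem \ref{reg} and Lemma \ref{hopf}(a), applied to $w_n$ or to $-w_n$, bound the oscillation of $w_n$ on each small ball from below, uniformly for large $n$. Thus $w$ can be constant only on balls where $c=0$.

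Hence $w$ is a positive solution of (\ref{eig}), with $w/u=1$ at $x^+$ and $w/u=t$ at $x^-$. Different values of $t$ give solutions that are not proportional.\qed

\begin{remark}
In this example $u\leq w$, $u(x^+)=w(x^+)$ and $u\not\equiv w$. So the hypothesis $f\neq0$ cannot be removed from Theorem \ref{scp} either.
\end{remark}

\begin{thebibliography}{99}

\bibitem{An} A. Anane, Simplicit\'e et isolation de la premi\`ere valeur propre du $p$-laplacien avec poids, C. R. Acad. Sci. Paris S\'er. I Math. 305 (1987), 725--728.

\bibitem{APR} A. Attouchi, M. Parviainen, E. Ruosteenoja, $C^{1,\alpha}$ regularity for the normalized $p$-Poisson problem, J. Math. Pures Appl. 108 (2017), 553--591.

\bibitem{AR} A. Attouchi, E. Ruosteenoja, Remarks on regularity for $p$-Laplacian type equations in non-divergence form, J. Differential Equations 265 (2018), 1922--1961.

\bibitem{Ba} G. Barles, A weak Bernstein method for fully nonlinear elliptic equations, Differential Integral Equations 4 (1991), 241--262.

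\bibitem{BNV} H. Berestycki, L. Nirenberg, S.R.S. Varadhan, The principal eigenvalue and maximum principle for second-order elliptic operators in general domains, Comm. Pure Appl. Math. 47 (1994), 47--92.

\bibitem{BD07} I. Birindelli, F. Demengel, Eigenvalue, maximum principle and regularity for fully non linear homogeneous operators, Comm. Pure Appl. Anal. 6 (2007), 335--366; arXiv:math/0609612.

\bibitem{BD09} I. Birindelli, F. Demengel, Eigenvalue and Dirichlet problem for fully-nonlinear operators in non-smooth domains, J. Math. Anal. Appl. 352 (2009), 822--835.

\bibitem{BDrad} I. Birindelli, F. Demengel, Uniqueness of the first eigenfunction for fully nonlinear equations: the radial case, Z. Anal. Anwend. 29 (2010), 77--90.

\bibitem{BD10} I. Birindelli, F. Demengel, Regularity and uniqueness of the first eigenfunction for singular fully non linear operators, J. Differential Equations 249 (2010), 1089--1110.

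\bibitem{BD14} I. Birindelli, F. Demengel, $C^{1,\beta}$ regularity for Dirichlet problems associated to fully nonlinear degenerate elliptic equations, ESAIM Control Optim. Calc. Var. 20 (2014), 1009--1024.

\bibitem{CC} L. Caffarelli, X. Cabr\'e, Fully nonlinear elliptic equations, Amer. Math. Soc. Colloquium Publications 43, 1995.

\bibitem{CIL} M.G. Crandall, H. Ishii, P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem{CFK} G. Crasta, I. Fragal\`a, B. Kawohl, On the first eigenvalue of the normalized $p$-Laplacian, Proc. Amer. Math. Soc. 148 (2020), 577--590.

\bibitem{DS} L. Damascelli, B. Sciunzi, Harnack inequalities, maximum and comparison principles, and regularity of positive solutions of $m$-Laplace equations, Calc. Var. Partial Differential Equations 25 (2006), 139--159.

\bibitem{Gr} P. Grisvard, Elliptic problems in nonsmooth domains, Pitman, 1985.

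\bibitem{IS} C. Imbert, L. Silvestre, $C^{1,\alpha}$ regularity of solutions of some degenerate fully non-linear elliptic equations, Adv. Math. 233 (2013), 196--206.

\bibitem{IL} H. Ishii, P.-L. Lions, Viscosity solutions of fully nonlinear second-order elliptic partial differential equations, J. Differential Equations 83 (1990), 26--78.

\bibitem{JS} T. Jin, L. Silvestre, H\"older gradient estimates for parabolic homogeneous $p$-Laplacian equations, J. Math. Pures Appl. 108 (2017), 63--87.

\bibitem{Le} P. Le, An improved strong comparison principle for singular $p$-Laplace equations, with applications, arXiv:2609.07877 (2026).

\bibitem{QS} A. Quaas, B. Sirakov, Principal eigenvalues and the Dirichlet problem for fully nonlinear elliptic operators, Adv. Math. 218 (2008), 105--135.

\bibitem{So} H.M. Soner, Optimal control with state-space constraint I, SIAM J. Control Optim. 24 (1986), 552--561.

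\end{thebibliography}

\end{document}
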